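\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sobolev inequality and asymptotic volume, by averaging over scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Carron showed that a Sobolev inequality on a complete manifold gives a sharp lower bound for its asymptotic volume. We give a shorter proof. When the inequality is averaged over the dilates of a radial function, the manifold contributes the same factor to both sides, and this factor cancels. No extremal function is needed, no limit is taken on the manifold, and all exponents $1\le p<n$ are treated at once.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the main result, Th\'eor\`eme~A, of G.~Carron's paper \cite{C}. We do not discuss the results of that paper on scalar curvature. Let $p\in[1,n)$ and $p^*=np/(n-p)$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. The best Euclidean Sobolev constant is defined by
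\[
K(n,p)^{-p}=\inf\left\{\|du\|_p^p\ :\ u\in C_0^\infty(\R^n),\ \|u\|_{p^*}=1\right\}.
\]
We consider connected complete Riemannian manifolds $(M^n,g)$ on which
\begin{equation}\label{Sob}
\forall f\in C_0^\infty(M),\qquad \|f\|_{p^*}^p\le A^p\,\|df\|_p^p .
\end{equation}
The subject begins with a theorem of M.~Ledoux \cite{L}.

\begin{thm}\label{Ledoux}
If $(M^n,g)$ has nonnegative Ricci curvature and satisfies \eqref{Sob} with $A=K(n,p)$, then it is isometric to $\R^n$.
\end{thm}

By the Bishop--Gromov theorem and its equality case, this amounts to showing that the asymptotic volume
\[
\nu_\infty=\lim_{r\to\infty}\frac{\vol B(o,r)}{r^n}
\]
is at least $\omega_n$. Ledoux did so with a differential inequality, and C.~Xia \cite{X} extended the argument to any constant $A$. S.~Pigola and G.~Veronelli \cite{PV} gave another proof, based on Laplacian comparison.

Carron saw that the curvature assumption can be dropped as long as the limit $\nu_\infty$ exists. For $p>1$ he transplants the Aubin--Talenti extremals to $M$ and lets their scale tend to infinity; for $p=1$ he uses the isoperimetric inequality. The shortest later proofs that we know are also blow-down arguments. F.~Nobili and I.~Y.~Violo \cite[Theorem 4.6]{NV} and A.~Krist\'aly \cite[\S5]{K1} work under a curvature bound. Krist\'aly \cite[Theorem 1.1]{K2} works without one, for $p>1$, and replaces the explicit extremal by any extremal with suitable regularity and decay.

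We prove the following statement, which contains Carron's theorem and hence Theorem~\ref{Ledoux}.

\begin{theo}\label{A}
Let $(M^n,g)$ be a complete Riemannian manifold satisfying \eqref{Sob} for some $p\in[1,n)$, and let $o\in M$. Then
\[
\limsup_{r\to\infty}\frac{\vol B(o,r)}{r^n}\ \ge\ \omega_n\left(\frac{K(n,p)}{A}\right)^{n}.
\]
In particular, $\nu_\infty\ge\omega_n\,(K(n,p)/A)^n$ whenever $\nu_\infty$ exists.
\end{theo}

The arXiv version of \cite{C} prints the exponent $1/n$ in place of $n$. This is a misprint: the proof there yields $n$, and the theorem is quoted with $n$ in \cite{K2}. The bound cannot be improved. Indeed, if the Ricci curvature is nonnegative and $\nu_\infty>0$, then \eqref{Sob} holds with $A=K(n,p)(\omega_n/\nu_\infty)^{1/n}$ (see \cite{BK} and \cite[Theorem 1.1]{K1}). We claim no priority for the version with an upper limit, and we note that \cite{K2} also discusses the case where the limit does not exist. Our contribution is the proof.

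A blow-down argument has to find the asymptotics of both sides of \eqref{Sob}. The gradient side is the more awkward one, because its integrand is not a monotone function of the distance. It is handled through two-sided control of the volume, for instance by Stieltjes integration by parts and dominated convergence. In the proof below, \emph{the gradient integral on $M$ is never compared with its Euclidean counterpart at any scale}. One change of variable computes its average over all scales exactly. An upper bound on the volume of balls is then enough, which is why the limit need not exist.

Several ingredients are borrowed. Dilated functions of the distance come from \cite{L} and \cite{C}, and the observation that they need not be explicit is made in \cite{K2}. An upper bound for $\|f\|_{p^*}$ is used in \cite{PV} to give both sides of \eqref{Sob} the form of an integral, as we do in \eqref{lin}. Identity \eqref{Mellin} is the classical product rule for the Mellin transform. We have not seen it applied to this problem.

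\section{Proof of Theorem A}

Call \emph{profile} a nonincreasing, compactly supported Lipschitz function $\varphi\colon[0,\infty)\to[0,\infty)$ with $\int_{\R^n}\varphi(|x|)^{p^*}dx=1$. The only result we quote is the P\'olya--Szeg\H{o} inequality in $\R^n$, which is the first step in the work of Aubin and Talenti \cite{Au,T}. It says that for $u\in C_0^\infty(\R^n)$ and $p\ge1$, the symmetric decreasing rearrangement $u^*$ of $|u|$ is Lipschitz with compact support, and satisfies $\|u^*\|_{p^*}=\|u\|_{p^*}$ and $\|du^*\|_p\le\|du\|_p$. Therefore
\begin{equation}\label{radial}
\inf_{\varphi\ \mathrm{profile}}\ \int_{\R^n}|\varphi'(|x|)|^p\,dx\le K(n,p)^{-p}.
\end{equation}

We may assume that the upper limit in Theorem~\ref{A} is finite. Take any $\theta$ such that $\theta\omega_n$ exceeds it. We must show that $\theta\ge(K(n,p)/A)^n$.

Choose $R>0$ with $\vol B(o,r)\le\theta\omega_nr^n$ for $r\ge R$, and put $\rho=R+d(o,\cdot)$. The set $\{\rho<r\}$ lies in $B(o,r)$ and is empty for $r\le R$, so
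\begin{equation}\label{vol}
\forall r\ge0,\qquad\vol\{\rho<r\}\le\theta\,\omega_nr^n .
\end{equation}

\subsection{The inequality at one scale}
Fix a profile $\varphi$, and for $\lambda>0$ let $f_\lambda=\varphi(\rho/\lambda)$. This function is Lipschitz and, since $M$ is complete, has compact support. Hence \eqref{Sob} applies to it by density. Moreover $|df_\lambda|\le\lambda^{-1}|\varphi'(\rho/\lambda)|$ almost everywhere.\footnote{Set $\varphi'=0$ on the null set where $\varphi$ is not differentiable. The preimage of this set under $\rho/\lambda$ is null in $M$, as one sees in polar coordinates.}

For $\tau>0$, the set $\{\varphi>\tau\}$ is an interval $[0,a)$. By \eqref{vol}, the volume of $\{f_\lambda>\tau\}=\{\rho<\lambda a\}$ is at most $\theta\lambda^n$ times that of $\{x\in\R^n:\varphi(|x|)>\tau\}$. Integrating against $p^*\tau^{p^*-1}d\tau$ gives $\int_Mf_\lambda^{p^*}\le\theta\lambda^n$. Since $p/n+p/p^*=1$, it follows from \eqref{Sob} that
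\[
\int_M f_\lambda^{p^*}=\Big(\int_M f_\lambda^{p^*}\Big)^{p/n}\|f_\lambda\|_{p^*}^p
\le\theta^{p/n}\lambda^pA^p\,\|df_\lambda\|_p^p ,
\]
and so
\begin{equation}\label{lin}
\forall\lambda>0,\qquad
\int_M\varphi(\rho/\lambda)^{p^*}\le\theta^{p/n}A^p\int_M|\varphi'(\rho/\lambda)|^p .
\end{equation}

\subsection{Averaging over scales}
Let $s>n$. For any Borel function $h\ge0$, Tonelli's theorem and the substitution $t=\rho/\lambda$ give
\begin{equation}\label{Mellin}
\int_0^\infty\Big(\int_Mh(\rho/\lambda)\Big)\frac{d\lambda}{\lambda^{s+1}}
=\Big(\int_M\rho^{-s}\Big)\int_0^\infty h(t)\,t^{s-1}dt .
\end{equation}
The factor $\int_M\rho^{-s}=s\int_R^\infty\vol\{\rho<r\}\,r^{-s-1}dr$ does not depend on $h$. It is positive, and it is finite by \eqref{vol}. Integrate \eqref{lin} against $\lambda^{-s-1}d\lambda$ and cancel this factor:
\[
\int_0^\infty\varphi(t)^{p^*}t^{s-1}dt\le\theta^{p/n}A^p\int_0^\infty|\varphi'(t)|^p\,t^{s-1}dt .
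\]
The manifold no longer appears. As $\varphi$ and $\varphi'$ are bounded with compact support, we may let $s$ decrease to $n$. After multiplication by $n\omega_n$, this gives
\[
1\le\theta^{p/n}A^p\int_{\R^n}|\varphi'(|x|)|^p\,dx .
\]
This holds for every profile, so \eqref{radial} yields $1\le\theta^{p/n}A^pK(n,p)^{-p}$, that is, $\theta\ge(K(n,p)/A)^n$. \qed

\begin{thebibliography}{99}

\bibitem{Au} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BK} Z.~M.~Balogh and A.~Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. \textbf{385} (2023); arXiv:2012.11862.

\bibitem{C} G.~Carron, \emph{In\'egalit\'e de Sobolev et volume asymptotique}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 151--172; arXiv:1107.5887.

\bibitem{K1} A.~Krist\'aly, \emph{Sharp Sobolev inequalities on noncompact Riemannian manifolds with $\mathrm{Ric}\ge0$ via Optimal Transport theory}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2307.03527.

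\bibitem{K2} A.~Krist\'aly, \emph{Volume growths versus Sobolev inequalities}, arXiv:2501.16199.

\bibitem{L} M.~Ledoux, \emph{On manifolds with non-negative Ricci curvature and Sobolev inequalities}, Comm. Anal. Geom. \textbf{7} (1999), 347--353.

\bibitem{NV} F.~Nobili and I.~Y.~Violo, \emph{Rigidity and almost rigidity of Sobolev inequalities on compact spaces with lower Ricci curvature bounds}, Calc. Var. Partial Differential Equations \textbf{61} (2022); arXiv:2108.02135.

\bibitem{PV} S.~Pigola and G.~Veronelli, \emph{An alternative proof of a rigidity theorem for the sharp Sobolev constant}, arXiv:1002.0756.

\bibitem{T} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\bibitem{X} C.~Xia, \emph{Complete manifolds with nonnegative Ricci curvature and almost best Sobolev constant}, Illinois J. Math. \textbf{45} (2001), 1253--1259.

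\end{thebibliography}

\end{document}
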